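\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Kernels of contractive projections in nonatomic function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the kernel of every contractive projection $P\ne I$ on a
separable rearrangement-invariant space $X\neq L_2$ on $[0,1]$ contains a
complemented copy of $X$. We also treat nonseparable spaces, and we describe
the contractive projections onto finite-codimensional and rich subspaces of
nonatomic K\"othe function spaces with norming K\"othe dual.
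\end{abstract}

\maketitle

This note is concerned with the size of the kernel of a contractive
projection in a real or complex nonatomic function space. In $L_2$ every
closed subspace is such a kernel. In other spaces small kernels are
exceptional; see the survey \cite{R2} for the background.

De Figueiredo and Karlovitz \cite{FK} ruled out one-dimensional kernels in
nonatomic $L_p$, $1<p<\infty$, $p\ne2$. Kalton and Randrianantoanina
\cite{KR} found all one-dimensional kernels in real order-continuous
nonatomic K\"othe spaces. Franchetti and Semenov \cite{FS} showed that
$x\mapsto x-\int x$ is contractive in no real rearrangement-invariant (r.i.)
space except $L_2$. Our starting point is the theorem of Randrianantoanina
\cite[Theorem 4]{R}: in a real separable r.i.\ space on $[0,1]$ which is not
isometric to $L_2$, every contractive projection $P\neq I$ has an
infinite-dimensional kernel. For special spaces there are also uniform lower
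bounds for the norms of projections with small kernels. See \cite{F,SS} for
rich subspaces of $L_p$, \cite{PR} for rich subspaces of the Lorentz spaces
$L_{w,p}$ with $p>2$, and \cite{Wu} for finite-codimensional subspaces of
asymptotically transitive spaces and Bochner spaces. We do not consider such
bounds here.

We strengthen Randrianantoanina's theorem in two ways. First, the kernel is
as large as the whole space. If $X\ne L_2$ is a separable r.i.\ space and
$S\ne I$ is \emph{any} contraction on $X$, then the identity of $X$ factors
through $I-S$ (Theorem~\ref{main}). Hence the kernel of a contractive
projection $P\neq I$ contains a complemented copy of $X$, and it is
isomorphic to $X$ if the Boyd indices are nontrivial. Without separability
the kernel still contains a copy of the closure of $L_\infty$ in $X$.
Second, we drop both rearrangement invariance and order continuity, and show
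that the contractive projections onto finite-codimensional or rich subspaces
are exactly the fibrewise orthogonal ones (Theorem~\ref{kothe} and
Corollary~\ref{fin}).

Our general reference is \cite{LT}. Throughout, $X$ is a K\"othe function
space on a $\sigma$-finite nonatomic measure space $(\Omega,\Sigma,\mu)$ and
$X'$ is its K\"othe dual, so that $\chi_A\in X\cap X'$ when $\mu(A)<\infty$.
\emph{We always assume that $X'$ is norming.} This is so if $X$ is
order-continuous or has the Fatou property. It implies that
$\|x\|\le\liminf\|x_n\|$ whenever $x_n,x\in X$ and $x_n\to x$ a.e. We write
$X(A)$ for the band of functions vanishing off $A$.

An r.i.\ space is defined on $[0,1]$ and is either separable or has the
Fatou property. In such a space conditional expectations are contractive,
dilations are bounded, and $\|\chi_A\|_X\|\chi_A\|_{X'}=\mu(A)$. We denote
by $X_0$ the closure of $L_\infty$ in $X$. By $X\ne L_2$ we mean that the
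norm is not a constant multiple of the $L_2$-norm, so other renormings of
$L_2$ are allowed.

A \emph{sign on $A$} is a real function $g$ with $g^2=\chi_A$. We call an
operator $T$ on $X$ \emph{numerically narrow} if
\[
 m_T(A):=\inf\Big\{\Re\int g\,Tg\,d\mu:\ g\text{ is a sign on }A\Big\}\le0
 \qquad\text{whenever }\mu(A)<\infty .
\]
This includes the narrow operators of Plichko and Popov \cite{PP}. Every
finite rank operator is numerically narrow, since Lyapunov's theorem gives a
sign on $A$ which annihilates its range. A subspace $Y$ is \emph{rich} if
each set of finite measure carries signs arbitrarily close to $Y$. If $P$ is
a projection onto a rich subspace, then $I-P$ is numerically narrow.

Let $Z$ be the vector space of real functions $k$ with $|k|^{1/2}\in X$. Put
$N(v)=\|v^{1/2}\|$ for $0\le v\in Z$, and
\[
 \cC=\{k\in Z:\ N(v)\le N(v+k)\text{ whenever }v\in Z,\ v\ge0,\ v+k\ge0\}.
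\]
Both of our theorems rest on the next proposition. The ideas of multiplying
a norming pair by signs and of differentiating the norm along a curve come
from \cite{KR,R}. Those papers then use Lyapunov's theorem, which needs
finite rank. We use instead the dyadic rounding familiar from discrepancy
theory \cite{LSV}.

\begin{prop}\label{key}
Let $T$ be numerically narrow and $\|I-T\|\le1$.

\textup{(a)} If $0\le x\in X$ and $x^*$ is a positive functional of norm one
with $x^*(x)=\|x\|$, then $x^*\big(\Re(\bar h\,T(hx))\big)\ge0$ for all
$h\in L_\infty$.

\textup{(b)} $\Re(\bar y\,Ty)\in\cC$ for all $y\in X$.
\end{prop}

\begin{proof}
(a) Let $\xi\ge0$ be a simple function with $\|\xi\|_{X'}\le1$, supported on
a set $E$ of finite measure on which $x$ is bounded. Put
$q(h)=\Re\int\xi\bar h\,T(hx)\,d\mu$. The parallelogram identity gives
\begin{equation}\label{par}
 \min_\pm q(h_1\pm h_2)\le q(h_1)+q(h_2).
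\end{equation}
Fix a function $\theta$ with finitely many values and $|\theta|=1$. We claim
that for every $A\in\Sigma$ the infimum of $q(\theta g)$ over the signs $g$
on $A$ is at most $0$. If $A\cap E=\emptyset$, then $q(\theta g)=0$. So by
\eqref{par} we may assume that $A\subset E$. Replacing $x\chi_E$ by a
uniformly close nonnegative simple function changes $q(\theta g)$ as little
as we please, uniformly in $g$. Using \eqref{par} again, we may therefore
assume that $x$, $\xi$ and $\theta$ are constant on $A$. Then $q(\theta g)$
is a fixed nonnegative multiple of $\Re\int g\,Tg$, and the claim follows.

Let $a$ be a function with values in $2^{-n}\mathbb Z\cap[-1,1]$, and let
$\eps>0$. If $n\ge1$, apply the claim to the set where $2^na$ is odd. By
\eqref{par} we get a function $a'=a\pm2^{-n}g$ with values in
$2^{-n+1}\mathbb Z\cap[-1,1]$ and $q(\theta a')\le q(\theta a)+\eps$. If
$n=0$, the same step applied to the set $\{a=0\}$ gives $|a'|=1$. The
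functions $\theta a$ are dense in the unit ball of $L_\infty$, so iteration
yields
\[
 \inf_{|h|\le1}q(h)=\inf_{|h|=1}q(h).
\]
For $|h|=1$ we have
$\int\xi x-q(h)=\Re\int\xi\bar h\,(I-T)(hx)\le\|x\|$. Thus for $|h|\le1$ the
function $z=x-\Re(\bar h\,T(hx))$ satisfies $\int\xi z\le\|x\|$ for all
$\xi$ as above. Since $X'$ is norming, monotone convergence gives
$\|z^+\|\le\|x\|$. Hence $x^*(z)\le\|x\|=x^*(x)$, which proves (a).

(b) Put $k=\Re(\bar y\,Ty)$ and $e=|y|+|Ty|$. Let $v\in Z$, $v\ge0$,
$v+k\ge0$, and let $\eps>0$. For $0\le t\le1$ the function
$x_t=(v+tk+\eps e^2)^{1/2}$ belongs to $X$, and $x_t\ge\sqrt\eps\,e$. Since
$|k|\le e^2$, Taylor's formula gives, with $0/0=0$,
\[
 x_s\ge x_t+(s-t)\frac{k}{2x_t}-\eps^{-3/2}(s-t)^2e
 \qquad(0\le t\le s\le1).
\]
Let $x^*$ be a positive norming functional for $x_t$. Part (a) with
$h=y/x_t$ shows that $x^*(k/x_t)\ge0$. Therefore
$\|x_s\|\ge\|x_t\|-\eps^{-3/2}(s-t)^2\|e\|$. Summing over finer and finer
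partitions of $[0,1]$ we get $\|x_1\|\ge\|x_0\|$. Letting $\eps\to0$ gives
$N(v+k)\ge N(v)$.
\end{proof}

We shall use the following properties of $\cC$.

\begin{prop}\label{cone}
The set $\cC$ is a convex cone. It contains every nonnegative element of $Z$
and no nonzero $k\le0$. If $k_i\in\cC$, $|k_i|\le e^2$ for some
$0\le e\in X$, and $k_i\to k$ a.e., then $k\in\cC$.
\end{prop}

\begin{proof}
As $N$ is monotone and $N(tv)=t^{1/2}N(v)$, the set $\cC$ contains the
nonnegative elements and is stable under positive multiples. If $k\in\cC$
and $k\le0$, the choice $v=-k$ gives $N(-k)=0$.

Now let $k_i\in\cC$ and $|k_i|\le e^2$, and suppose that $k=k_1+k_2$ or that
$k=\lim k_i$. Given $v\ge0$ in $Z$ with $v+k\ge0$, put
\[
 v_j=v+(jk+e^2)/n\ \ge\ e^2/n\qquad(0\le j\le n).
\]
In the first case $N(v_j)\le N(v_j+k_1/n)\le N(v_{j+1})$. In the second case
$N(v_j)\le\liminf_iN(v_{j+1}-k_i/n)\le N(v_{j+1})$. So in both cases
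$N(v)\le N(v_0)\le N(v_n)\le N(v+k)+n^{-1/2}\|e\|$, and we let $n\to\infty$.
\end{proof}

Recall that $X^*=X'\oplus X^*_s$, where $X_s^*$ is the band of singular
functionals, that is, those disjoint from $X'$. Consider the condition
\begin{equation}\tag{$*$}\label{star}
 \text{the norm of $X^*_s$ is order-continuous.}
\end{equation}
It holds in every separable r.i.\ space, where $X_s^*=\{0\}$. It holds if
$X$ has an upper $p$-estimate for some $p>1$, as $L_\infty$ and
$L_{p,\infty}$ do, because $X^*$ is then order-continuous. It also holds in
every Orlicz space, where $X_s^*$ is an abstract $L_1$-space \cite{An}. Our
main result is the following.

\begin{thm}\label{main}
Let $X\ne L_2$ be a real or complex r.i.\ space on $[0,1]$, and let
$S\ne I$ be an operator on $X$ with $\|S\|\le1$. Then there are operators
$U,V$ on $X$ such that
\[
 V(I-S)Ux=x\qquad\text{for all }x\in X_0 .
\]
If $X$ is separable, or more generally satisfies \eqref{star}, they can be
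chosen so that $V(I-S)U=I$.
\end{thm}

\begin{cor}\label{ker}
Let $P\ne I$ be a contractive projection on an r.i.\ space $X\ne L_2$.

\textup{(a)} The kernel of $P$ contains an isomorphic copy of $X_0$.

\textup{(b)} If $X$ satisfies \eqref{star}, then $\ker P$ contains a copy of
$X$ which is complemented in $X$.

\textup{(c)} If $X$ is separable and its Boyd indices satisfy
$1<p_X\le q_X<\infty$, then $\ker P$, and hence $X/PX$, is isomorphic to
$X$.
\end{cor}

The proof uses three lemmas. Only the first involves contractivity.

\begin{lem}\label{zero}
Let $X\ne L_2$ be an r.i.\ space. If $T$ is numerically narrow and
$\|I-T\|\le1$, then $T=0$.
\end{lem}

\begin{proof}
Let $F_n$ be the space of real functions constant on the dyadic intervals of
length $2^{-n}$. Since conditional expectations are contractive, each
strictly positive $x\in F_n$ has a norming functional $\xi\ge0$ which lies
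in $F_n$.

We first find such a pair with $w=\xi/x$ nonconstant (compare
\cite[Proposition 3]{R}). Suppose there is none. For strictly positive
$x,x'\in F_n$ with $\|x\|_2=\|x'\|_2=1$ we then have $\xi=\|x\|x$, and so
\[
 \|x'\|\ge\|x\|\int xx'=\|x\|\big(1-\tfrac12\|x-x'\|_2^2\big).
\]
Thus the norm has derivative zero along smooth arcs of such functions, and
$\|x\|=\|1\|\,\|x\|_2$ on every $F_n$. This identity passes to the simple
functions whose level sets have dyadic rational measure. By monotone limits
it passes to all simple functions and then to all of $X$, which contradicts
$X\ne L_2$.

Fix a pair $x,\xi\in F_n$ with $w$ nonconstant. Let $\alpha+\beta$ and
$\alpha-\beta$ be the means of the larger half and of the smaller half of
the $2^n$ values of $w$, so that $\alpha\ge\beta>0$. Write
$k_y=\Re(\bar y\,Ty)$, and let $y\in L_\infty$. If $\tilde x,\tilde\xi$ is
any simultaneous rearrangement of $x,\xi$, then Proposition~\ref{key}(a)
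with $h=y/\tilde x$ gives $\int(\tilde\xi/\tilde x)k_y\ge0$.

Let $r$ be a sign on $[0,1]$ of mean zero. Split each of the sets
$\{r=\pm1\}$ into $2^{n-1}$ parts of equal measure, and average over the
rearrangements onto these parts which place the larger half of the values of
$w$ on $\{r=-1\}$. This gives $\int(\alpha-\beta r)k_y\ge0$. If $c$ is a
median of $k_y$, we can choose $r$ with $r(k_y-c)=|k_y-c|$, and then
$\int|k_y-c|\le(\alpha/\beta)\int k_y$. In particular $\int k_y\geq 0$, and
$|c|\le\int k_y+\int|k_y-c|$. With $M=1+2\alpha/\beta$ we obtain
\begin{equation}\label{abs}
 \int|k_y|\le M\int k_y\qquad(y\in L_\infty).
\end{equation}

Let $y\in L_\infty$ vanish on $A$, let $g$ be a sign on $A$ and let
$\lambda$ be a scalar. On $A$ we have
$k_{y+\lambda g}-k_{y-\lambda g}=2g\Re(\bar\lambda\,Ty)$, and everywhere
$k_{y+\lambda g}+k_{y-\lambda g}=2k_y+2|\lambda|^2k_g$. By \eqref{abs},
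\[
 \int_A|\Re(\bar\lambda\,Ty)|\le M\int k_y+M|\lambda|^2\int k_g .
\]
Taking the infimum over $g$ removes the last term. Since $\lambda$ is
arbitrary, $Ty=0$ on $A$.

It follows that $T\chi_A=d\chi_A$ for all $A$, where $d=T1$. Numerical
narrowness gives $\Re d\le0$, and $\|I-T\|\le1$ gives $|1-d|\le1$. So $d=0$,
and $T$ vanishes on $L_\infty$.

Finally let $y\in X$, and choose $z$ with $|z|=1$ and $\bar z\,Ty=-|Ty|$. By
Proposition~\ref{key}(b), $t^{-1}k_{z+ty}=-|Ty|+tk_y$ lies in $\cC$ for all
$t>0$. Proposition~\ref{cone} gives $-|Ty|\in\cC$ and then $Ty=0$.
\end{proof}

\begin{lem}\label{sing}
Let $T$ be an operator on an r.i.\ space satisfying \eqref{star}. Every set
$A_1$ of positive measure has a subset $A$ of positive measure such that the
functional $y\mapsto\int f\,T(\chi_Ay)$ belongs to $X'$ for each
$f\in L_\infty$.
\end{lem}

\begin{proof}
We may assume that $X$ is nonseparable, since otherwise $X^*=X'$. Then $X$
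is not $L_1$ up to renorming, so $\|\chi_C\|_{X'}\to0$ as $\mu(C)\to0$.
Hence $L_\infty$ contains a sequence $(f_i)$ which is dense in it for the
norm of $X'$. Let $\phi_i$ be the singular part of $T^*f_i$, and let
$\phi=\sum c_i|\phi_i|\in X^*_s$ with suitable $c_i>0$. As $X'$ is closed in
$X^*$, it suffices to find $A$ such that $\phi$ vanishes on $X(A)$.

For $0\le x\in X$ the formula $\phi^x(y)=\sup_n\phi(y\wedge nx)$, $y\ge0$,
defines a linear functional with $0\le\phi^x\le\phi$. These functionals
increase with $x$ to $\phi$. By \eqref{star} there are $x_j\ge0$ of norm one
with $\|\phi-\phi^{x_j}\|\to0$. Then $\phi=\phi^x$ for
$x=1+\sum2^{-j}x_j$.

Since $\phi$ is disjoint from the integral, for $\eps=\mu(A_1)/2$ there are
$0\le z_n\le x\chi_{A_1}$ with
$\phi(z_n)+\int(x\chi_{A_1}-z_n)<2^{-n}\eps$, $n\geq1$. The function
$z=\inf z_n$ is nonzero, and $\phi(z)=0$. For small $\eta>0$ the set
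$A=\{z>\eta x\}$ has positive measure and $\phi(x\chi_A)=0$. Hence
$\phi=\phi^x$ vanishes on $X(A)$.
\end{proof}

The third lemma follows the method of Enflo and Maurey \cite{M}, with random
blocks of Haar functions as in the work of Lechner and Speckhofer \cite{LS}.
For real separable $X$ it can be deduced from \eqref{diag} below and their
theorem on operators with large diagonal. We give a direct proof, which also
covers complex and nonseparable spaces.

\begin{lem}\label{fact}
Let $T$ be an operator on an r.i.\ space $X$ which is not numerically
narrow. Then there are operators $U,V$ on $X$ such that $VTUx=x$ for all
$x\in X_0$, and for all $x\in X$ if \eqref{star} holds.
\end{lem}

\begin{proof}
As in \eqref{par}, $m_T$ is subadditive on disjoint sets. It is countably
subadditive on them because $|m_T(B)|\le\|T\|\mu(B)$. Choose $A_0$ and
$\delta>0$ with $m_T(A_0)>\delta\mu(A_0)$. A maximal disjoint family of
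non-null sets $B\subset A_0$ with $m_T(B)\le\delta\mu(B)$ cannot exhaust
$A_0$. So there is a set $A$ of positive measure such that
\begin{equation}\label{diag}
 \Re\int g\,Tg\ge\delta\mu(B)\qquad
 \text{for every $B\subset A$ and every sign $g$ on $B$.}
\end{equation}
If \eqref{star} holds, we shrink $A$ according to Lemma~\ref{sing}. If it
fails, then $X$ is not $L_\infty$ up to renorming. In that case
$\|\chi_C\|\to0$ as $\mu(C)\to0$, so every functional on $X$ is an integral
on $L_\infty$. In both cases
\begin{equation}\label{wstar}
 y\mapsto\int f\,Ty\quad
 \text{is weak$^*$ continuous on $L_\infty(A)$ for each }f\in L_\infty .
\end{equation}

Put $a=\mu(A)$. Take refining partitions $\pi_n$ of $A$ into $2^n$ sets of
equal measure. For $C\in\pi_n$ let $r_C$ be the difference of the indicators
of its two halves in $\pi_{n+1}$. The functions
\[
 d_n=\sum_{C\in\pi_n}\frac{\chi_C}{\mu(C)}\int r_C\,Tr_C
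\]
satisfy $|d_n|\le\|T\|$, and $\Re d_n\ge\delta$ on $A$. Let $d$ be their
weak$^*$ limit along an infinite set $\Lambda\subset\mathbb N$, and put
$Ry=Ty-dy$.

Let $B$ be a union of sets from some $\pi_l$. We claim that there are signs
on $B$ of the form $g^{(n)}=\sum_{C\in\pi_n,\,C\subset B}\eps_Cr_C$,
$\eps_C=\pm1$, $n\ge l$, such that along $\Lambda$
\begin{equation}\label{small}
 \int g^{(n)}Rg^{(n)}\to0,\qquad \int g^{(n)}Rf\to0,\qquad
 \int f\,Rg^{(n)}\to0\qquad(f\in L_\infty).
\end{equation}
Any such sequence is orthogonal and uniformly bounded, hence weak$^*$ null
in $L_\infty$. Together with \eqref{wstar} this gives the last two limits.

For the first limit put $t_{CD}=\int r_C\,Rr_D$, where $C,D\in\pi_n$ are
contained in $B$. Then $\sum_Ct_{CC}=\int_B(d_n-d)\to0$. Let $s=a2^{-n}$,
and let $\varphi,\psi$ be the fundamental functions of $X,X'$, so that
$\varphi(t)\psi(t)=t$. We have
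\[
 |t_{CD}|\le\|R\|s,\qquad \sum_C|t_{CD}|\le\|R\|\varphi(s)\psi(1),\qquad
 \sum_D|t_{CD}|\le\|R\|\varphi(1)\psi(s).
\]
One of the last two bounds is at most $\|R\|\sqrt s$, so
$\sum_{C,D}|t_{CD}|^2\le a\|R\|^2\sqrt s$. The mean of
$|\sum_{C\ne D}\eps_C\eps_Dt_{CD}|^2$ over all choices of signs is at most
twice this quantity, which tends to $0$. The claim follows.

Let $h_0=1,h_1,h_2,\dots$ be the Haar functions, normalized in $L_\infty$,
with supports $\Delta_j$. Thus $\Delta_0=\Delta_1=[0,1]$, and
$\Delta_{2j}=\{h_j=1\}$, $\Delta_{2j+1}=\{h_j=-1\}$ for $j\ge1$. Using the
claim at strictly increasing levels $n$, choose inductively signs $g_j$ on
sets $B_j$, where
\[
 B_0=B_1=A,\qquad B_{2j}=\{g_0g_j=1\},\qquad B_{2j+1}=\{g_0g_j=-1\}
 \quad(j\ge1).
\]
By \eqref{small} we can arrange that
\[
 \sum_{i,j\geq0}|c_{ij}|<\delta,\qquad\text{where }
 c_{ij}=\frac{\int g_i\,Rg_j}{a\,\mu(\Delta_i)\mu(\Delta_j)} .
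\]
Since $g_0$ is constant on the sets of the later partitions, $g_0g_j$ has
mean zero for $j\geq1$, and so $\mu(B_j)=a\mu(\Delta_j)$. Hence there is a
measurable map $\sigma:A\to[0,1]$ with $\sigma^{-1}(\Delta_j)=B_j$ up to
null sets, and it carries $\mu|_A$ to $a\mu$.

Let $\E_\sigma$ be the conditional expectation on $A$ with respect to
$\sigma$. Define bounded operators $U,G$ on $X$ by
\[
 Ux=g_0\cdot(x\circ\sigma)\ \text{ on $A$},\qquad Ux=0\ \text{ off $A$},
 \qquad (Gy)\circ\sigma=\E_\sigma(g_0y).
\]
Then $Uh_j=g_j$ and $\int h_i\,Gy=a^{-1}\int g_iy$. Moreover
$G(d\,Ux)=\tilde dx$, where $\tilde d\circ\sigma=\E_\sigma d$. The function
$\tilde d$ is bounded and $\Re\tilde d\ge\delta$.

The operator $Kx=\sum_{i,j}c_{ij}(\int h_jx)h_i$ has norm less than
$\delta$, so $\tilde d+K$ is invertible on $X$. For each $i$ the functional
$x\mapsto\int h_i(GRU-K)x$ vanishes on all Haar functions. By \eqref{wstar}
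it is weak$^*$ continuous on $L_\infty$, so it vanishes on $L_\infty$ and
hence on $X_0$. If \eqref{star} holds, it is order-continuous on $X$ by the
choice of $A$, so it vanishes on $X$. Thus $GTU=\tilde d+K$ on $X_0$,
respectively on $X$. We take $V=(\tilde d+K)^{-1}G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{ker}]
By Lemma~\ref{zero} the operator $T=I-S$ is not numerically narrow, and
Lemma~\ref{fact} gives the theorem.

For $S=P$ the operator $(I-P)U$ embeds $X_0$ into $\ker P$. Under
\eqref{star} it embeds $X$, and $(I-P)UV$ is a projection onto its range.
This proves (a) and (b). Part (c) follows from (b) and
\cite[Proposition 2.d.5]{LT}: if $X$ is a separable r.i.\ space on $[0,1]$
with $1<p_X\le q_X<\infty$, then a complemented subspace of $X$ which
contains a complemented copy of $X$ is isomorphic to $X$.
\end{proof}

We return to general K\"othe spaces, where small kernels do occur. For
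$\mu(B)>0$ call $X(B)$ a \emph{Hilbert band} if its norm is a weighted
$L_2$-norm and
\[
 \|a+z\|=\|b+z\|\qquad\text{whenever }a,b\in X(B),\ \|a\|=\|b\|,\
 z\in X(\Omega\setminus B).
\]
In these terms the known result on hyperplanes reads as follows.

\begin{thm}[{\cite[Theorem 4.3]{KR}}]\label{kr}
Let $X$ be real and order-continuous, on a Polish space with a nonatomic
$\sigma$-finite Borel measure. A function $u\ne0$ spans the kernel of a
contractive projection if and only if $X(\{u\ne0\})$ is a Hilbert band.
\end{thm}

For rich subspaces Hilbert bands are not enough. The space $L_p(L_2)$ on
$[0,1]^2$, $p\ne2$, has none, yet subtracting the mean in the inner variable
is a contractive projection onto a rich subspace. This leads to the
following definition.

Fix a probability measure $\nu$ equivalent to $\mu$. A \emph{Hilbert
fibration} of $X$ consists of a $\sigma$-algebra $\Sigma_0\subset\Sigma$ and
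a strictly positive measurable function $\omega$ such that the functions
$[a,a]=\E_\nu(\omega|a|^2\mid\Sigma_0)$, $a\in X$, are finite a.e.\ and
\[
 [a,a]\le[b,b]\ \text{ a.e.}\quad\Longrightarrow\quad\|a\|\le\|b\|
 \qquad(a,b\in X).
\]
Then $[a,b]=\E_\nu(\omega a\bar b\mid\Sigma_0)$ is well defined, since
$\omega a\bar b$ is integrable on each of the $\Sigma_0$-measurable sets
$\{[a,a]+[b,b]\le n\}$.

\begin{thm}\label{kothe}
Let $P$ be a projection on a real or complex nonatomic K\"othe space $X$
with $X'$ norming. Suppose that $\ker P$ is finite-dimensional, or that
$\Sigma$ is countably generated up to null sets and $I-P$ is numerically
narrow (for instance, $PX$ is rich). Then the following are equivalent.

\textup{(i)} $\|P\|\le1$.

\textup{(ii)} There is a Hilbert fibration of $X$ such that $[u,y]=0$ for
all $u\in\ker P$ and $y\in PX$.

\textup{(iii)} $2P-I$ is an isometry.
\end{thm}

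\begin{proof}
If (ii) holds, then $[y-u,y-u]=[y+u,y+u]$, which gives (iii). Clearly (iii)
implies (i).

Assume (i), and let $y\in PX$, $u\in\ker P$. Proposition~\ref{key}(b),
applied to $T=I-P$ and the vector $y+tu$, shows that
$\Re(u\bar y)+t|u|^2\in\cC$ for $t>0$. By Proposition~\ref{cone},
\begin{equation}\label{uy}
 \Re(u\bar y)\in\cC\qquad(u\in\ker P,\ y\in PX).
\end{equation}

Write $z\prec e$ if $|z|\le ce$ for some constant $c$. For strictly positive
$e\in X$ let $W_e$ be the set of measurable $w\ge0$ such that
$\int we^2\,d\nu<\infty$ and $\int wk\,d\nu\ge0$ for all $k\in\cC$ with
$k\prec e^2$. By Proposition~\ref{cone} the convex cone
$\{h\in L_\infty:he^2\in\cC\}$ contains the nonnegative functions and meets
each closed ball of $L_\infty$ in a set which is closed in $L_2(\nu)$. By
the theorems of Mazur and Krein--\v Smulian it is weak$^*$ closed. So the
bipolar theorem gives, for real $k\prec e^2$,
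\begin{equation}\label{bip}
 k\in\cC\quad\Longleftrightarrow\quad
 \int wk\,d\nu\ge0\ \text{ for all }w\in W_e .
\end{equation}
As in the Kreps--Yan separation theorem, $W_e$ has a strictly positive
element. Indeed, it is a closed convex cone in $L_1(e^2d\nu)$, so it has an
element of largest support. If $A$ is the complement of this support, then
$-e^2\chi_A\in\cC$ by \eqref{bip}, and hence $A$ is null.

Put $D_e=\{z\in X:z\prec e,\ Pz\prec e\}$, a subspace invariant under $P$.
Write $L_2(w)=L_2(w\,d\nu)$. We choose a strictly positive $e_0\in X$ such
that $D_{e_0}$ is dense in $L_2(w)$ for every strictly positive
$w\in W_{e_0}$, as follows. If $\ker P$ is finite-dimensional, let $e_0$
dominate the moduli of a basis of it; then $D_{e_0}=e_0L_\infty$. Otherwise
take a strictly positive $f\in X$ and a countable algebra $\{A_n\}$
generating $\Sigma$, and let $e_0=f+\sum2^{-n}|P(f\chi_{A_n})|$. Then
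$D_{e_0}$ contains all $f\chi_{A_n}$, and their span is dense.

Let $e\ge e_0$, and let $w\in W_e\subset W_{e_0}$ be strictly positive.
Applying \eqref{uy} to the scalar multiples of $u$, we see that
$D_e\cap\ker P$ and $D_e\cap PX$ are orthogonal in $L_2(w)$. So $P|_{D_e}$
extends to an orthogonal projection $P_w$ on $L_2(w)$. It is determined by
its values on $D_{e_0}$, and thus does not depend on $e$.

Let $\Sigma_w$ be the $\sigma$-algebra of those $A$ for which multiplication
by $\chi_A$ commutes with $P_w$. If $w'\in W_{e_0}$ is also strictly
positive, then $L_2(w+w')$ is continuously and densely included in $L_2(w)$,
and $P_w$ extends $P_{w+w'}$. Hence $\Sigma_w=\Sigma_{w+w'}=\Sigma_{w'}$.
Call this common $\sigma$-algebra $\Sigma_0$, and fix a strictly positive
$\omega\in W_{e_0}$.

We claim that $w/\omega$ is $\Sigma_0$-measurable for every $w\in W_{e_0}$.
Multiplication by $\rho=w/(\omega+w)$ is a bounded self-adjoint operator on
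$L_2(\omega+w)$. For $u\in D_{e_0}\cap\ker P$ and $y\in D_{e_0}\cap PX$,
\eqref{uy} gives
\[
 \langle\rho u,y\rangle_{L_2(\omega+w)}=\int wu\bar y\,d\nu=0 .
\]
So this operator leaves $\ker P_{\omega+w}$ invariant, and therefore
commutes with $P_{\omega+w}$. The same is true of its spectral projections.
Thus $\rho$ is $\Sigma_0$-measurable, which proves the claim.

Given $a,b\in X$, take $e\ge e_0$ with $a,b\in D_e$. By the claim,
\[
 \int w|a|^2\,d\nu=\int\frac w\omega\,[a,a]\,d\nu\qquad(w\in W_e),
\]
and likewise for $b$. Taking $w$ strictly positive we see that
$[a,a]<\infty$ a.e. If $[a,a]\le[b,b]$, then $|b|^2-|a|^2\in\cC$ by
\eqref{bip}, and so $\|a\|\le\|b\|$. Thus $(\Sigma_0,\omega)$ is a Hilbert
fibration.

Finally let $a\in\ker P$ and $b\in PX$, and let $w\in W_e$ be strictly
positive. Then $P_wa=0$ and $P_wb=b$, so for each $A\in\Sigma_0=\Sigma_w$
\[
 \int_A\frac w\omega\,[a,b]\,d\nu=\langle\chi_Aa,b\rangle_{L_2(w)}=0 .
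\]
Hence $[a,b]=0$.
\end{proof}

In finite codimension we obtain an extension of Theorem~\ref{kr} to every
codimension, to complex scalars and to spaces which are not
order-continuous.

\begin{cor}\label{fin}
Let $X$ be a nonatomic K\"othe space with $X'$ norming. A projection $P$
onto a subspace of codimension $n<\infty$ is contractive if and only if
\[
 Px=x-\sum_{i=1}^mQ_i(\chi_{B_i}x),
\]
where $m\le n$, the $X(B_i)$ are disjoint Hilbert bands, and $Q_i$ is an
orthogonal projection of finite rank on $X(B_i)$. In particular, $X$ has a
proper $1$-complemented subspace of finite codimension if and only if it has
a Hilbert band.
\end{cor}

\begin{proof}
If $P$ has this form, then $2P-I$ is the product of the isometries
$x\mapsto x-2Q_i(\chi_{B_i}x)$, so $P$ is contractive.

Conversely, take the fibration given by Theorem~\ref{kothe}. Since
$[a,a]=0$ only for $a=0$, each of $PX$ and $\ker P$ is the full orthogonal
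complement of the other for $[\cdot,\cdot]$. So both are invariant under
$\chi_A$ for $A\in\Sigma_0$; that is, $\chi_A$ commutes with $P$.

Let $u_1,\dots,u_n$ be a basis of $\ker P$, and let
$B=\{\sum_j[u_j,u_j]>0\}\in\Sigma_0$. Then $\ker P\subset X(B)$. For each
non-null $A\in\Sigma_0$ contained in $B$, $\chi_A\ker P$ is a nonzero
subspace of $\ker P$. So there are at most $n$ disjoint such sets, and $B$
is a union of $m\le n$ atoms $B_i$ of $\Sigma_0$.

For $a,b\in X(B_i)$ we have
$[a,b]=\chi_{B_i}\nu(B_i)^{-1}\int\omega a\bar b\,d\nu$. Hence for
$z\in X(\Omega\setminus B_i)$ the norm $\|a+z\|$ depends only on $z$ and
$\int\omega|a|^2d\nu$. For $z=0$ homogeneity shows that $\|a\|^2$ is a
constant multiple of this integral. Thus $X(B_i)$ is a Hilbert band, and the
restriction $Q_i$ of $I-P$ to it is an orthogonal projection. The formula
for $P$ follows, since $I-P=\chi_B(I-P)=\sum_i(I-P)\chi_{B_i}$.
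\end{proof}

\begin{rem}
Let $X\ne L_2$ be a separable r.i.\ space on $[0,\infty)$ and let $S\ne I$
be a contraction on it. For large $L$ the band $X([0,L])$ is not $L_2$, and
the compression of $S$ to it is not the identity. By Theorem~\ref{main} the
identity of $X([0,1])$ factors through $I-S$. Multiplication by
$\chi_{[1,\infty)}$ shows that this is the best possible conclusion.
\end{rem}

\begin{rem}
The assumption that $X'$ is norming cannot be omitted from
Corollary~\ref{fin}. Let $\phi$ be a nonzero multiplicative functional on
$L_\infty[0,1]$, and use the lattice norm $\|x\|=\|x\|_\infty+|\phi(x)|$.
There is no Hilbert band, but $Px=x-\phi(x)1$ is a contractive projection
onto a hyperplane.
\end{rem}

\begin{rem}
We have not been able to decide whether \eqref{star} can be omitted from the
last assertion of Theorem~\ref{main}, or whether the assumption on the Boyd
indices can be omitted from Corollary~\ref{ker}(c).
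\end{rem}

\end{document}
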